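\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\chf}{\mathbf{1}}

\begin{document}

\title[Reconstruction from angular local times]{Reconstruction from the angular local times of planar Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a planar Brownian motion started at the origin and run for unit time, and let $\mu$ be the occupation measure of its direction $W/|W|$. Pemantle, Peres, Pitman and Yor conjectured that the final direction cannot be recovered from $\mu$. This conjecture is disproved: $\mu$ almost surely determines the planar occupation measure, the range and the terminal point of $W$. Moreover, the restriction of $\mu$ to an open arc tells whether the path ends in the corresponding cone and, if so, where. The radial coordinate is obtained from an explicit recursion on the Fourier coefficients of $\mu$. The terminal point is then singled out by the topology of the range, with the help of a decomposition into recurrent parts and {\em Bessel-type motions}.
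\end{abstract}
\maketitle

\section{Introduction}
The terminal local times of a process record how long it has stayed in each state, but not the order of its visits. It is a classical problem to describe what they leave undetermined. On the real line, Warren and Yor \cite{WY} and Aldous \cite{Aldous} studied Brownian paths conditioned on all of their local times. \c{C}etin \cite{Cetin} considered a general transient diffusion given its terminal local time at one level. He showed that the conditioned process is made of two independent pieces. A recurrent transform of the diffusion runs until the prescribed local time is used up, and then a Bessel-type motion leaves the level for good.

Pemantle, Peres, Pitman and Yor \cite{PPPY} raised a question of the same kind in higher dimensions. Let $W$ be a Brownian motion in $\bbR^d$ started at the origin, and let $\mu$ be the occupation measure on the unit sphere of $W_t/|W_t|$, $0<t\leq1$. They proved that
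\begin{equation}\label{e:sampling}
P\big(W_1/|W_1|\in A\,\big|\,\mu(A)\big)=\mu(A)
\end{equation}
for every Borel set $A$, so that the final direction looks like a sample from $\mu$. They also proved that for $d\geq3$ the whole measure $\mu$ determines both the range and the terminal point. For $d=2$ the direction moves on a circle and visits every state infinitely often. In this case they showed that the conditional law of the final direction given $\mu$ is not $\mu$, and they conjectured that the final direction cannot be recovered almost surely from $\mu$. To our knowledge the conjecture has remained open.

We prove that it is false. More precisely, we obtain the following for $d=2$.
\begin{itemize}
\item {\em A formula for the lost coordinate.} The moments of $|W|^2$ along each direction are computed one after the other from the Fourier coefficients of $\mu$ (Proposition \ref{p:recursion}). Hence $\mu$ determines the occupation measure of $W$ in the plane.
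\item {\em Recovery of the terminal point.} There is a Borel map $\Psi$ such that $\Psi(\mu)=W_1$ almost surely (Corollary \ref{c:conj}).
\item {\em Locality in direction and in frequency.} The restriction of $\mu$ to an open set of directions determines the part of the range lying in those directions, and also $W_1$ if it lies there (Theorem \ref{t:main}). Furthermore, no information is lost if finitely many Fourier coefficients of $\mu$ are discarded (Corollary \ref{c:tail}).
\end{itemize}

The argument has two steps. As in \cite{Cetin}, one can distinguish two local times, one defined through occupation and the other through quadratic variation. For a one-dimensional diffusion they differ by a deterministic factor. The direction of $W$, however, is a Brownian motion on the circle run by the random clock $\int|W_t|^{-2}dt$. The factor is then $|W_t|^2$, and it changes from one visit of a direction to the next. Consequently, the roughness of $\mu$ reveals a second measure, in which time is weighted by $|W_t|^2$. The crucial observation in Step 1 is that this new measure is rough in the same way, so that the procedure can be iterated. That Brownian local time has a quadratic variation in the space variable is due to Bouleau and Yor \cite{BY} and Perkins \cite{Perkins}. We extract it by averaging products of Fourier coefficients, a device that Malliavin and Mancino \cite{MM} used in the time variable to estimate volatility.

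Step 2 finds the terminal point within the range. Here we apply the path decomposition of \cite{Cetin}, whose Brownian case goes back to Williams \cite{W74}, to the logarithm of the distance from a fixed point. Its Bessel-type parts are the crossings of an annulus around that point, and its recurrent parts decouple the angles at which these crossings start. This allows us to show that no point of the range can be mistaken for an end of the path.

The facts behind Step 2 are essentially known. Cut points were discovered by Burdzy \cite{Burdzy}, double cut points were ruled out by Burdzy and Lawler \cite{BL}, and cut points are also used in \cite{PPPY} to locate the terminal point in dimension three. We give proofs of the versions that we need, in particular because a point of a planar path may be visited any number of times. What is new is Step 1 and the conclusions drawn from it.

Section \ref{s:recipe} fixes the notation, states the results that we quote and gives a recipe for the reconstruction. Steps 1 and 2 are carried out in Sections \ref{s:step1} and \ref{s:step2}. The main results are proved in Section \ref{s:main}, and Section \ref{s:examples} contains some examples.

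\section{Preliminaries and a recipe for the reconstruction}\label{s:recipe}
We identify the plane with $\bbC$, and write $B(z,r)$ for an open disc, $\bbT$ for $\bbR/2\pi\bbZ$ and $\|\cdot\|_q$ for the norm of $L^q(P)$. Let $W$ be a standard planar Brownian motion with $W_0=0$ and filtration $(\cF_t)$. Since $W$ does not return to the origin, we may write $W_t=R_te^{i\Theta_t}$ for $t>0$, with $R_t>0$ and $\Theta_t\in\bbT$. By L\'evy's characterisation,
\[
\rho_t+i\beta_t:=\int_0^te^{-i\Theta_s}dW_s
\]
defines two independent linear Brownian motions $\rho$ and $\beta$.

The range and the planar occupation measure of $W$ are
\[
K:=W[0,1],\qquad \nu(A):=\int_0^1\chf_{[W_t\in A]}dt .
\]
An open set $O$ meets $K$ if and only if $\nu(O)>0$, because $W$ is continuous. For integers $k\geq0$ we define measures $\mu_k$ on $\bbT$ by
\[
\mu_k(\phi):=\int_0^1R_t^{2k}\phi(\Theta_t)dt .
\]
The observed measure is $\mu=\mu_0$. We put $e_n(\theta):=e^{in\theta}$ and allow test functions to be complex valued.

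For an open set $J\subset\bbT$ let $C_J:=\{re^{i\theta}:r>0,\ \theta\in J\}$. Let $\cG_J$ be the $\sigma$-field generated by the null sets and by the restriction $\mu|_J$ of $\mu$ to $J$.

A time $t\in(a,b)$ is a {\em cut time} of $W$ on $[a,b]$ if $W[a,t)\cap W(t,b]=\emptyset$. We shall rely on the following three theorems.

\begin{theorem}[Burdzy \cite{Burdzy}; see also Lawler \cite{Lawler}]\label{t:cut}
Almost surely, $W$ has a cut time on $[0,1]$.
\end{theorem}

\begin{theorem}[Lawler, Schramm and Werner \cite{LSW3,LSWa}]\label{t:exponent}
Start four independent planar Brownian motions at independent uniform points of the unit circle, and stop them when they reach the circle of radius $e^L$. Let $q(L)$ be the probability that the union of the first two paths is disjoint from the union of the last two. Then
\[
q(L)=\exp\Big(-\Big(\frac{35}{12}+o(1)\Big)L\Big),\qquad L\to\infty .
\]
\end{theorem}

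\begin{theorem}[Williams \cite{W74}; {\c{C}etin \cite[Theorem 5.2 and Section 6.1]{Cetin}}]\label{t:decomp}
Let $B$ be a linear Brownian motion started at $0$, let $S$ be its hitting time of $L>0$, and let $g$ be its last zero before $S$. The paths $(B_t)_{t\leq g}$ and $(B_{g+t})_{t\leq S-g}$ are independent. The first is a recurrent diffusion, stopped when its local time at $0$ reaches an independent exponential variable with mean $2L$. The second is a $3$-dimensional Bessel process started at $0$ and stopped when it hits $L$.
\end{theorem}

The recurrent part is unlikely to be short. Indeed, the gambler's ruin formula gives, for $L\geq1$,
\begin{equation}\label{e:short}
P(g\leq t)=\frac1LE\big[B^+_{t\wedge S}\big]\leq\sqrt t .
\end{equation}
We also recall two standard properties of a $3$-dimensional Bessel process $Z$ started at $0$ and stopped at its hitting time $\sigma$ of $L>1$ (see Sections VI.3 and VII.4 of \cite{RY}).
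\begin{enumerate}
\item[(B1)] The process $(L-Z_{\sigma-t})_{t\leq\sigma}$ has the same law as $(Z_t)_{t\leq\sigma}$.
\item[(B2)] After it first hits $1$, $Z$ is a Brownian motion started at $1$ and conditioned on the event, of probability $1/L$, that it hits $L$ before $0$.
\end{enumerate}

The terminal point will be recognised by the following property.

\begin{definition}\label{d:tip}
A point $z$ of a compact set $F\subset\bbC$ is a {\em tip} of $F$ if, for every $r>0$, there are a compact set $Q$ with $z\in Q\subset F\cap B(z,r)$ and a point $c\in Q\setminus\{z\}$ such that $Q\setminus\{c\}$ is relatively open in $F$.
\end{definition}

Thus arbitrarily small pieces of $F$ around $z$ are attached to the rest of $F$ through a single point. This notion is local: two compact sets that coincide in an open set $O$ have the same tips in $O$. The next proposition is essentially contained in \cite{Burdzy}. We deduce it from Theorem \ref{t:cut} in the Appendix.

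\begin{proposition}\label{p:tip}
Almost surely, $W_1$ is a tip of $K$.
\end{proposition}

Our recipe is now as follows. In Step 1 we compute $\mu_1,\mu_2,\ldots$ from $\mu$. These are the moments of $\nu$ in the radial variable, so they give $\nu$ and its support $K$. In Step 2 we show that $K$ has no tip other than $0$ and $W_1$.

\section{A recursion for the radial moments and Step 1}\label{s:step1}
For $k\geq0$, $\phi\in C^\infty(\bbT)$ and $n\geq1$ consider the martingale
\[
M_n^{k,\phi}(t):=\int_0^tR_s^{2k+1}\phi(\Theta_s)e^{in\Theta_s}d\beta_s .
\]
In this section $C$ denotes constants that may depend on $k$ and the test functions, but not on $n$. As $\sup_{t\leq1}R_t$ has moments of all orders, the Burkholder--Davis--Gundy inequality yields
\begin{equation}\label{e:BDG}
\big\|M_n^{k,\phi}(t)-M_n^{k,\phi}(s)\big\|_8\leq C\sqrt{t-s},\qquad 0\leq s\leq t\leq1 .
\end{equation}
We first show that these martingales describe the high frequencies of $\mu_k$.

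\begin{lemma}\label{l:ito}
For $k\geq0$, $\phi\in C^\infty(\bbT)$ and $n\geq1$,
\[
\Big\|\frac n2\,\mu_k(\phi e_n)-iM_n^{k,\phi}(1)\Big\|_2\leq\frac Cn .
\]
\end{lemma}
\begin{proof}
Put $p=2k+2$ and let $\chi\in C^\infty(\bbT)$. The function $r^p\chi(\theta)$ is smooth away from the origin, and its Laplacian is $r^{2k}(p^2\chi+\chi'')$. We apply It\^o's formula on $[s,1]$ and let $s\downarrow0$, which is legitimate because all the integrands are bounded by multiples of nonnegative powers of $R$. This gives
\[
R_1^p\chi(\Theta_1)=p\int_0^1R_t^{2k+1}\chi(\Theta_t)d\rho_t+\int_0^1R_t^{2k+1}\chi'(\Theta_t)d\beta_t+\frac12\mu_k(p^2\chi+\chi'').
\]
For $\chi=\phi e_n$ we have $\chi'=(in\phi+\phi')e_n$ and $\chi''=(-n^2\phi+2in\phi'+\phi'')e_n$. Therefore
\begin{equation}\label{e:ito}
\frac{n^2}2\mu_k(\phi e_n)=inM_n^{k,\phi}(1)+in\,\mu_k(\phi'e_n)+\xi_n ,
\end{equation}
where
\begin{align*}
\xi_n={}&p\int_0^1R_t^{2k+1}(\phi e_n)(\Theta_t)d\rho_t+M_n^{k,\phi'}(1)\\
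&+\frac12\mu_k\big((p^2\phi+\phi'')e_n\big)-R_1^p(\phi e_n)(\Theta_1).
\end{align*}
The variables $\xi_n$, $M_n^{k,\phi}(1)$ and $\mu_k(\phi'e_n)$ are bounded in $L^2$ uniformly in $n$. Hence (\ref{e:ito}) implies $\|\mu_k(\phi e_n)\|_2\leq C/n$. Since $\phi$ was arbitrary, the same bound holds for $\phi'$. Inserting it into (\ref{e:ito}) and dividing by $n$ proves the lemma.
\end{proof}

In particular, $\sum_n|\mu(e_n)|^2<\infty$ almost surely, so that $\mu$ has a square integrable density. This density is the field of angular local times in our title. The next lemma says that different frequencies decouple on average.

\begin{lemma}\label{l:average}
For $k\geq0$ and $\phi\in C^\infty(\bbT)$ put
\[
A_N^{k,\phi}(t):=\frac1N\sum_{n=1}^NM_n^{k,\phi}(t)e^{-in\Theta_t}.
\]
Then, for every $j\geq0$,
\[
\lim_{N\to\infty}E\int_0^1\big|A_N^{k,\phi}(t)\big|^2R_t^{2j}dt=0 .
\]
\end{lemma}
\begin{proof}
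We omit the superscripts. By (\ref{e:BDG}), $\|A_N(t)\|_8\leq C$ for all $N$ and $t\leq1$. It is enough to prove that $A_N(t)\to0$ in probability for each fixed $t\in(0,1]$. Indeed, the convergence then holds in $L^4$, and the lemma follows from the Cauchy--Schwarz inequality and dominated convergence.

Let $0<s<t$ and consider the $\cF_s$-measurable trigonometric polynomial
\[
F_N(\theta):=\frac1N\sum_{n=1}^NM_n(s)e^{-in\theta}.
\]
The triangle inequality and (\ref{e:BDG}) give
\begin{equation}\label{e:freeze}
\|A_N(t)-F_N(\Theta_t)\|_2\leq\frac1N\sum_{n=1}^N\|M_n(t)-M_n(s)\|_2\leq C\sqrt{t-s}.
\end{equation}
Given $\cF_s$, the variable $\Theta_t$ is the argument of a nondegenerate Gaussian vector. Its conditional density with respect to the uniform law on $\bbT$ is thus bounded by a finite $\cF_s$-measurable variable $D$, which does not depend on $N$. By Parseval's identity,
\[
E\big[|F_N(\Theta_t)|^2\,\big|\,\cF_s\big]\leq\frac D{N^2}\sum_{n=1}^N|M_n(s)|^2 .
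\]
The sum has expectation at most $CN$, so the right-hand side tends to $0$ in probability. Hence so does $F_N(\Theta_t)$. In view of (\ref{e:freeze}), letting $s\uparrow t$ completes the proof.
\end{proof}

We can now state the recursion.

\begin{proposition}\label{p:recursion}
For every $k\geq0$ and $\phi,\psi\in C^\infty(\bbT)$,
\begin{equation}\label{e:recursion}
\mu_{k+1}(\phi\ol\psi)=\lim_{N\to\infty}\frac1{4N}\sum_{n=1}^Nn^2\,\mu_k(\phi e_n)\,\ol{\mu(\psi e_n)}\qquad\mbox{in }L^1(P).
\end{equation}
\end{proposition}
\begin{proof}
Write $M_n=M_n^{k,\phi}$ and $M_n'=M_n^{0,\psi}$. By Lemma \ref{l:ito}, (\ref{e:BDG}) and the Cauchy--Schwarz inequality,
\[
\Big\|\frac{n^2}4\mu_k(\phi e_n)\ol{\mu(\psi e_n)}-M_n(1)\ol{M_n'(1)}\Big\|_1\leq\frac Cn .
\]
Thus it suffices to find the limit of the averages of $M_n(1)\ol{M_n'(1)}$. The oscillating factors cancel in the bracket of $M_n$ and $\ol{M_n'}$, whose value at time $1$ is
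\[
\int_0^1R_t^{2k+2}(\phi\ol\psi)(\Theta_t)dt=\mu_{k+1}(\phi\ol\psi)
\]
for every $n$. Integration by parts therefore yields
\begin{align*}
\frac1N\sum_{n=1}^NM_n(1)\ol{M_n'(1)}={}&\mu_{k+1}(\phi\ol\psi)+\int_0^1A_N^{k,\phi}(t)R_t\,\ol{\psi(\Theta_t)}\,d\beta_t\\
&+\int_0^1\ol{A_N^{0,\psi}(t)}\,R_t^{2k+1}\phi(\Theta_t)\,d\beta_t .
\end{align*}
Both stochastic integrals tend to $0$ in $L^2$ by the It\^o isometry and Lemma \ref{l:average}.
\end{proof}

\begin{corollary}\label{c:step1}
Let $J\subset\bbT$ be open. Then $\nu(O)$ is $\cG_J$-measurable for every open set $O\subset C_J$.
\end{corollary}
\begin{proof}
We claim that $\mu_k(\phi)$ is $\cG_J$-measurable whenever $\phi$ is smooth with compact support in $J$. This is clear for $k=0$. Suppose that it holds for $k$. Given $\phi$, choose a smooth $\psi$ with compact support in $J$ that equals $1$ on the support of $\phi$. Every term on the right-hand side of (\ref{e:recursion}) is then $\cG_J$-measurable, and the left-hand side is $\mu_{k+1}(\phi)$. The claim follows by induction.

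A continuous function $f$ on $[0,\infty)$ is a locally uniform limit of polynomials in $r^2$, and $R$ is bounded on $[0,1]$. Hence $\int_0^1f(R_t)\phi(\Theta_t)dt$ is $\cG_J$-measurable as well. Any continuous function with compact support in $C_J$ is a uniform limit of linear combinations of such products $f(r)\phi(\theta)$. Finally, $\chf_O$ is an increasing limit of continuous functions with compact support in $C_J$.
\end{proof}

\section{Bessel-type crossings and Step 2}\label{s:step2}
If a point other than $0$ and $W_1$ were a tip of $K$, the path would have to enter a small piece of $K$ and leave it again through one and the same point. This produces four crossings of an annulus, two of which avoid the other two. We begin by estimating the probability of such a configuration.

Fix $x\neq0$ and $0<\eps<\delta$ with $L:=\log(\delta/\eps)\geq2$. The skew-product representation (Section V.2 of \cite{RY}) reads
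\[
W_t=x+\exp\big(Y_{H_t}+i\Phi_{H_t}\big),\qquad H_t=\int_0^t\frac{ds}{|W_s-x|^2},
\]
where $Y$ and $\Phi$ are independent linear Brownian motions. Let $S_0$ be the first time at which $Y$ hits $\{\log\eps,\log\delta\}$. For $k\geq1$, let $S_k$ be the first time after $S_{k-1}$ at which $Y$ hits the one of these two levels that differs from $Y_{S_{k-1}}$. Let $G_k$ be the last time before $S_k$ at which $Y$ equals $Y_{S_{k-1}}$. The $k$th {\em crossing} of the annulus is the set
\[
\gamma_k:=\big\{x+\exp(Y_u+i\Phi_u):G_k\leq u\leq S_k\big\}.
\]
In the language of Theorem \ref{t:decomp}, $[S_{k-1},G_k]$ carries a recurrent part of $Y$ and $[G_k,S_k]$ carries a Bessel-type part.

\begin{lemma}\label{l:four}
There is an absolute constant $C$ such that, for any distinct $k_1,k_2,k_3,k_4\geq1$,
\[
P\big((\gamma_{k_1}\cup\gamma_{k_2})\cap(\gamma_{k_3}\cup\gamma_{k_4})=\emptyset\big)\leq C\big(L^4q(L-1)\big)^{3/4}.
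\]
\end{lemma}
\begin{proof}
We first treat independent crossings. Let $Z$ be a $3$-dimensional Bessel process started at $0$, let $\sigma$ be its hitting time of $L$, and let $\Xi$ be an independent Brownian motion on $\bbT$ with uniform initial law. Call the random set
\[
\big\{x+\eps\exp(Z_u+i\Xi_u):0\leq u\leq\sigma\big\}
\]
a {\em free crossing}. Its law does not change if $Z$ is replaced by $L-Z$. This follows from (B1), since $\Xi$ is stationary and reversible. So we need not distinguish inward from outward crossings.

Let $p$ be the probability that, among four independent free crossings, the first two avoid the last two. When $Z$ first hits $1$, the angle is uniform. By (B2) and the skew-product representation, the rest of a free crossing is the trace of a planar Brownian motion from a uniform point of $\partial B(x,e\eps)$ to $\partial B(x,\delta)$, conditioned on an event of probability $1/L$. By scaling we obtain
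\begin{equation}\label{e:free}
p\leq L^4q(L-1).
\end{equation}

Next we compare the actual crossings with free ones. Put $T_k:=G_k-S_{k-1}$, and let $Z^k$ be the path $|Y_{G_k+u}-Y_{G_k}|$, $0\leq u\leq S_k-G_k$. By the strong Markov property at the times $S_k$ and Theorem \ref{t:decomp}, the objects
\[
Y_{S_0},\ T_1,\ Z^1,\ T_2,\ Z^2,\ \ldots
\]
are independent, and each $Z^k$ is distributed as $(Z_u)_{u\leq\sigma}$. The direction of every crossing is determined by $Y_{S_0}$.

Condition on the whole of $Y$. The increment $\Phi_{G_k}-\Phi_{S_{k-1}}$ is then Gaussian with variance $T_k$ and independent of $(\Phi_u)_{u\leq S_{k-1}}$. The sum of a unimodal function over a lattice of mesh $2\pi$ is at most its maximum plus $1/(2\pi)$ times its integral. Hence, given also $(\Phi_u)_{u\leq S_{k-1}}$, the starting angle $\Phi_{G_k}$ modulo $2\pi$ has a density, with respect to the uniform law, that is bounded by
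\[
D_k:=1+\sqrt{2\pi/T_k}.
\]
The increments of $\Phi$ on $[G_k,S_k]$ are independent of $(\Phi_u)_{u\leq G_k}$. We apply these two facts to the four crossings in chronological order. It follows that, given $Y$, the joint law of their angular parts is at most $\prod_{j=1}^4D_{k_j}$ times the law of four independent Brownian motions on $\bbT$ with uniform initial laws, run for the corresponding durations.

Let $\mathcal E$ be the event in the statement. Integrating over $Y_{S_0}$ and the paths $Z^{k_j}$, which are independent of the $T_{k_j}$, we get
\[
P(\mathcal E\,|\,T_{k_1},\ldots,T_{k_4})\leq\min\Big\{1,\ p\prod_{j=1}^4D_{k_j}\Big\}\leq p^{3/4}\prod_{j=1}^4D_{k_j}^{3/4}.
\]
By (\ref{e:short}) we have $P(T_k^{-1/2}\geq y)\leq1/y$ for all $y>0$. Thus $E[D_k^{3/4}]$ is bounded by an absolute constant. The lemma follows from the independence of the $T_{k_j}$ and (\ref{e:free}).
\end{proof}

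\begin{proposition}\label{p:step2}
Almost surely, $K$ has no tip other than $0$ and $W_1$.
\end{proposition}
\begin{proof}
Suppose that $z=W_t$ is a tip and $z\notin\{0,W_1\}$. Take $Q$ and $c$ as in Definition \ref{d:tip} with $r<\min\{|z|,|z-W_1|\}$, and put $U:=Q\setminus\{c\}$. This set is both open and closed in $K\setminus\{c\}$. Therefore a connected subset of $K\setminus\{c\}$ is either contained in $U$ or disjoint from it.

Since $W_t\in U$ and $W_0,W_1\notin Q$, the path visits $c$ in both $(0,t)$ and $(t,1)$. Let $s_1\leq s_2$ be its first and last visits in $(0,t)$, and let $s_3\leq s_4$ be its first and last visits in $(t,1)$. Then
\begin{equation}\label{e:arms}
W(s_2,t]\cup W[t,s_3)\subset U,\qquad \big(W[0,s_1)\cup W(s_4,1]\big)\cap U=\emptyset .
\end{equation}
For some rational $\delta>0$ and some integer $m$, we have $|c|\leq m$, and the points $W_0$, $W_t$, $W_1$ are at distance more than $2\delta$ from $c$. It suffices to show that, for fixed $\delta$ and $m$, this situation is contained in a null event.

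Let $\eps\leq e^{-2}\delta$. There is a point $x$ of the grid $\eps(\bbZ+\frac12)^2$ with $|x-c|<\eps$, and it is one of $O(\eps^{-2})$ deterministic candidates. Each of the four arcs in (\ref{e:arms}) joins $B(x,\eps)$ to the complement of $\ol{B(x,\delta)}$, and so contains a crossing of the annulus around $x$. These four crossings have distinct indices and are completed before time $1$. Two of them lie in $U$ and the other two are disjoint from $U$. Denote by $\mathcal B_x$ the event that, among the crossings around $x$ completed before time $1$, there are four of which two avoid the other two.

Let $N_x$ be the number of crossings around $x$ completed before time $1$. Between the stopping times of $W$ that correspond to $S_{k-1}$ and $S_k$, the path must move a distance of at least $\delta/2$. Let $\tau$ be the exit time of $W$ from $B(0,\delta/2)$ and put $\lambda:=E[e^{-\tau}]<1$. The strong Markov property and Markov's inequality give $P(N_x\geq j)\leq e\lambda^j$ for all integers $j\geq1$. By Lemma \ref{l:four} and Theorem \ref{t:exponent},
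\[
P(\mathcal B_x)\leq e\lambda^{L^2}+CL^8\big(L^4q(L-1)\big)^{3/4}=\eps^{35/16+o(1)}
\]
as $\eps\downarrow0$, uniformly in $x$. Since $35/16>2$, the probability that $\mathcal B_x$ occurs for one of the $O(\eps^{-2})$ candidates tends to $0$.
\end{proof}

\section{Main results and their proofs}\label{s:main}
It remains to put the two steps together.

\begin{theorem}\label{t:main}
Let $J$ be an open subset of $\bbT$. The following are determined by $\mu|_J$, in the sense that they are $\cG_J$-measurable:
\begin{enumerate}
\item the restriction of $\nu$ to $C_J$, and the events $[K\cap O\neq\emptyset]$ for open $O\subset C_J$, which describe $K\cap C_J$;
\item the event $[\Theta_1\in J]$ and the random variable $W_1\chf_{[\Theta_1\in J]}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Corollary \ref{c:step1}, because $[K\cap O\neq\emptyset]=[\nu(O)>0]$.

For part (2), let $W$ and $W'$ be conditionally independent samples from a regular conditional law of the path given $\mu|_J$. Each is a Brownian motion. We mark the objects associated with $W'$ by a prime, so that $\mu|_J=\mu'|_J$ almost surely. By part (1), the sets $K$ and $K'$ almost surely meet the same discs of rational centre and radius contained in $C_J$. As both sets are closed, $K\cap C_J=K'\cap C_J$.

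Since $C_J$ is open and the notion of a tip is local, $K$ and $K'$ have the same tips in $C_J$. Now $0\notin C_J$. So Propositions \ref{p:tip} and \ref{p:step2} show that the set of tips of $K$ in $C_J$ is $\{W_1\}\cap C_J$, and likewise for $K'$. Consequently,
\[
W_1\chf_{[\Theta_1\in J]}=W_1'\chf_{[\Theta_1'\in J]}\qquad\mbox{a.s.}
\]
Two independent variables with the same law are almost surely equal only if that law is a point mass. Hence the conditional law of $W_1\chf_{[\Theta_1\in J]}$ given $\mu|_J$ is almost surely a point mass, and this variable is $\cG_J$-measurable. Finally, it is nonzero exactly when $\Theta_1\in J$, up to a null set.
\end{proof}

The choice $J=\bbT$ settles the conjecture.

\begin{corollary}\label{c:conj}
The measure $\mu$ determines $\nu$, $K$ and $W_1$. In particular, there is a Borel map $\Psi$ from the space of probability measures on $\bbT$ to $\bbC$ such that $\Psi(\mu)=W_1$ almost surely, and the conjecture of Pemantle, Peres, Pitman and Yor is false.
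\end{corollary}
\begin{proof}
We have $C_\bbT=\bbC\setminus\{0\}$, $\nu(\{0\})=0$ and $0\in K$, so Theorem \ref{t:main} gives the first assertion. A $\cG_\bbT$-measurable random variable is almost surely equal to a Borel function of $\mu$.
\end{proof}

\begin{remark}
Let $J$ be an open arc. According to (\ref{e:sampling}), an observer who knows only the total mass of $\mu|_J$ assigns probability $\mu(J)$ to the event $[\Theta_1\in J]$. According to Theorem \ref{t:main}, an observer who knows the measure $\mu|_J$ assigns it probability $0$ or $1$.
\end{remark}

The reconstruction uses only the fine structure of $\mu$.

\begin{corollary}\label{c:tail}
Let $\cT_j$ be generated by the null sets and the Fourier coefficients $\mu(e_n)$, $n\geq j$, and put $\cT:=\bigcap_j\cT_j$. Then $\cT=\cG_\bbT$. In particular, $W_1$ is $\cT$-measurable.
\end{corollary}
\begin{proof}
Taking $\phi=e_m$ and $\psi=1$ in (\ref{e:recursion}) gives
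\begin{equation}\label{e:fourier}
\mu_{k+1}(e_m)=\lim_{N\to\infty}\frac1{4N}\sum_{n=1}^Nn^2\mu_k(e_{n+m})\ol{\mu(e_n)},\qquad m\in\bbZ .
\end{equation}
The limit is unaffected if finitely many terms are dropped. Hence $\mu_1(e_m)$ is $\cT$-measurable for every $m$, and by induction so is $\mu_k(e_m)$ for every $k\geq1$. As in the proof of Corollary \ref{c:step1}, these variables determine the compactly supported measure $|z|^2\nu(dz)$. Since $\nu(\{0\})=0$, they determine $\nu$, and therefore $\mu$. Thus $\cG_\bbT\subset\cT$, and the reverse inclusion is obvious.
\end{proof}

\section{Examples}\label{s:examples}
We conclude with three illustrations of the preceding results.

\subsection{The first radial moment}
With $k=m=0$, formula (\ref{e:fourier}) becomes
\[
\int_0^1|W_t|^2dt=\lim_{N\to\infty}\frac1{4N}\sum_{n=1}^Nn^2\Big|\int_0^1e^{in\Theta_t}dt\Big|^2 .
\]
So the mean squared distance from the origin is read off directly from the decay of the Fourier coefficients of $\mu$. This also shows the role of the random clock. If $R$ were constant, as it is for a Brownian motion on a circle, every $\mu_k$ would be a multiple of $\mu$ and the recursion would produce nothing new.

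\subsection{Brownian motion with drift}
The identity $\Psi(\mu)=W_1$ persists under every law that is absolutely continuous with respect to Wiener measure on $C([0,1],\bbC)$. By Girsanov's theorem this covers the solutions of
\[
dX_t=dW_t+b(t,X_t)dt,\qquad X_0=0,
\]
with $b$ bounded and measurable. The map $\Psi$ does not depend on $b$, so the observer does not need to know the drift.

\subsection{Higher dimensions}
Let $W=(W^1,\ldots,W^d)$ be a Brownian motion in $\bbR^d$, $d\geq3$, started at the origin. For $j\neq l$ let $\mu^{j,l}$ be the occupation measure of the argument of $W^j+iW^l$ up to time $1$. This is the image of the occupation measure on the sphere under a map to $\bbT$ that is defined almost everywhere. Corollary \ref{c:conj} gives
\[
W_1^j+iW_1^l=\Psi(\mu^{j,l})\qquad\mbox{a.s.}
\]
The $d$ coordinates can be covered by $\lceil d/2\rceil$ pairs. Hence the terminal point, which is recovered in \cite{PPPY} from the full measure on the sphere, is already determined by $\lceil d/2\rceil$ of its one-dimensional images.

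\appendix
\section{Proof of Proposition \ref{p:tip}}
\begin{proof}[Proof of Proposition \ref{p:tip}]
For $a\in(0,1]$ let $\mathcal A_a$ be the event that the cut times of $W$ on $[0,a]$ accumulate at $0$. A cut time on $[0,1]$ that is smaller than $a$ is a cut time on $[0,a]$. Conversely, $W[a,1]$ is almost surely at a positive distance from the origin, so all sufficiently small cut times on $[0,a]$ are cut times on $[0,1]$. Thus the events $\mathcal A_a$ coincide up to null sets, and $P(\mathcal A_1)\in\{0,1\}$ by Blumenthal's law.

Suppose that $P(\mathcal A_1)=0$. By time reversal, the cut times on $[2/3,1]$ almost surely do not accumulate at $1$ either. Hence there is a random $\eta\in\{1/4,1/5,\ldots\}$ such that $W$ has no cut time on $[0,1/3]$ that lies in $(0,\eta]$, and no cut time on $[2/3,1]$ that lies in $[1-\eta,1)$. We take the largest such $\eta$. It is measurable with respect to the $\sigma$-field $\mathcal H$ generated by the increments of $W$ on $[0,1/3]$ and on $[2/3,1]$. So are the connected compact sets
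\[
K_1:=W[0,\eta],\qquad K_2:=W[1-\eta,1]-W_{2/3}.
\]

Planar Brownian motion makes closed loops in every time interval, and $\bbC\setminus K_1$ almost surely has a bounded component $O$. Pick distinct points $z,z'\in K_2$. The set
\[
V:=\{v\in\bbC:z+v\in O,\ z'+v\notin\ol O\}
\]
is open. It is also nonempty, as one sees by choosing $z+v\in O$ so that it nearly maximises the scalar product with $z'-z$ over $O$. For $v\in V$ the connected set $K_2+v$ meets $\partial O$, which is contained in $K_1$.

Given $\mathcal H$, the variable $W_{2/3}$ has a strictly positive density. Therefore $W[0,\eta]$ meets $W[1-\eta,1]$ with positive probability. On this event no $t\in(\eta,1-\eta)$ is a cut time on $[0,1]$. By the choice of $\eta$, neither is any other $t\in(0,1)$. This contradicts Theorem \ref{t:cut}.

We conclude that $P(\mathcal A_1)=1$. By time reversal, the cut times on $[0,1]$ almost surely accumulate at $1$, and $W_t\neq W_1$ for all $t<1$. Given $r>0$, choose a cut time $t$ so close to $1$ that $Q:=W[t,1]$ is contained in $B(W_1,r)$, and put $c:=W_t$. Since $W[0,t]\cap W[t,1]=\{c\}$, the set $Q\setminus\{c\}$ equals $K\setminus W[0,t]$, which is relatively open in $K$. Hence $W_1$ is a tip of $K$.
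\end{proof}

\end{document}
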